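\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
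\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\wed}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\title{The projectivization formula through derived fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jiang's semiorthogonal decomposition for the derived projectivization of a perfect complex of Tor-amplitude in $[0,1]$, over any prestack and in any characteristic. We first reduce to the case of a field, where the complex splits. We then show that the incidence functor takes a range of line bundles on one classical truncation to shifted line bundles on the other. Full faithfulness, semiorthogonality and generation all follow from this computation, which needs only the cohomology of line bundles on projective space.
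\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Orlov's theorem \cite{O92} describes the derived category of a projective bundle in terms of that of its base. When the vector bundle is replaced by a two-term complex, the fibers of the projectivization jump in dimension, and the derived category gains one more component. The resulting \emph{projectivization formula} was established over an arbitrary base by Jiang \cite[Theorem 7.5]{J22}. In this paper we give a simpler proof of that theorem, in the same generality and with the same functors.

\subsection{The projectivization formula}
Let $X$ be a prestack, and let $\sF$ be a perfect complex on $X$ of Tor-amplitude in $[0,1]$ and rank $\delta\ge 0$. The derived projectivizations $\PP_+=\PP(\sF)$ and $\PP_-=\PP(\sF^\vee[1])$ are related by an incidence correspondence
$$\PP_-\xleftarrow{\ r_-\ }\hZ\xrightarrow{\ r_+\ }\PP_+ .$$
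The formula says that $\Phi=r_{+*}r_-^*$ is fully faithful and that
$$\QCoh(\PP_+)=\big\langle \Phi(\QCoh(\PP_-)),\ \QCoh(X)\otimes\sO(1),\ \dots,\ \QCoh(X)\otimes\sO(\delta)\big\rangle ,$$
and likewise for perfect complexes. The complete statement is Theorem \ref{thm:main}.

\subsection{The fiberwise approach}
Our proof has three steps.
\begin{enumerate}[leftmargin=*]
\item (\textbf{Reduction to a field}) The theorem asserts that certain functors vanish. These functors preserve perfect complexes and commute with derived base change. By Nakayama's lemma we may therefore take $X$ to be the spectrum of a field. Then $\sF\simeq V\oplus W[1]$ for vector spaces $V$ and $W$, of dimensions $n$ and $m$ with $\delta=n-m$.
\item (\textbf{The computation}) The classical truncations of $\PP_+$ and $\PP_-$ are now the projective spaces $\PP(V)$ and $\PP(W^\vee)$. Let $\sS_\pm(a)$ be the pushforwards to $\PP_\pm$ of their line bundles $\sO(a)$. We show in Lemma \ref{lem:key} that
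\begin{equation}\label{eq:intro}
\Phi(\sS_-(-j))\simeq \sS_+(j-m)[m-2j+1]\qquad(1\le j\le m).
\end{equation}
\item (\textbf{The consequences}) Exchanging $\sF$ and $\sF^\vee[1]$ in \eqref{eq:intro} shows that the left adjoint of $\Phi$ sends these objects back, which gives full faithfulness. The image of $\Phi$ contains $\sS_+(1-m),\dots,\sS_+(0)$, and the line bundles $\sO(1),\dots,\sO(\delta)$ supply $\sS_+(1),\dots,\sS_+(\delta)$. These are $n$ consecutive twists on $\PP^{n-1}$, which gives both semiorthogonality and generation.
\end{enumerate}

\begin{remark}[Comparison with the original proof]
The argument of \cite[\S 7.2]{J22} works over an affine base, and its generators are exterior powers of twisted cotangent bundles. The image of such a generator under $\Phi$ is described by a tower of fiber sequences. One follows this tower through a second one, which describes the left adjoint, using the dual relative exceptional sequences of \cite[\S 6]{J22}.

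Our generators $\sS_\pm(a)$ live only on the fibers and are in general not perfect. In return, \eqref{eq:intro} has a single term on the right, and the same formula computes the adjoint. We need no derived symmetric powers, cotangent complexes or theory of dual exceptional sequences. In particular, the generalized Serre theorem and the Beilinson relations of \cite[\S\S 5--6]{J22} are neither used nor reproved here.
\end{remark}

\subsection{Related works}
For classical schemes, the formula was proved under dimension hypotheses by Jiang and Leung \cite{JL22}, by means of Orlov's hyperplane theorem and mutations; see also Kuznetsov \cite[Theorem 5.5]{Ku07}.

Extensions to Grassmannians are due to Toda \cite{To21}, who used categorified Hall products over smooth complex varieties, and to Jiang \cite{J23}, who used derived Schur functors. Recently Jiang and Zong \cite{JZ26} derived such decompositions over arbitrary bases from categorical Clifford relations, which they obtain from derived blowups. For blowups, Zhao \cite{Z23} gave a proof by resolving the diagonal.

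The general tools that we use are known. Fiberwise tests for full faithfulness appear, for flat families, in \cite[Proposition 2.15]{HLS09} and \cite{GLMP25}. Expressing a semiorthogonal decomposition through functors compatible with base change follows \cite{BS20} and \cite[\S 7.1]{J22}. Lemma \ref{lem:bott} is a case of Bott's formula \cite{Bo57}, and the same vanishing underlies the proof in \cite{J22}. Following a range of line bundles through a correspondence is familiar from the study of flips \cite{Ka02}. Our treatment of the counit is an objectwise variant of \cite[Lemma A1.1.1]{Jo02}. What this paper adds is the passage to the split derived fibers and the formula \eqref{eq:intro} on them.

\subsection{Notations and conventions}
\begin{itemize}[leftmargin=*]
\item A prestack is a functor from simplicial commutative rings to spaces. We write $\QCoh(X)$ for the limit of the stable $\infty$-categories of $R$-modules over all maps $\Spec R\to X$, and $\Perf(X)$ for its subcategory of perfect complexes.
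\item All functors and fiber products are derived, and indexing is homological. We often omit pullbacks from the notation.
\item We put $\DD\sF=\sF^\vee[1]$. This is an involutive anti-equivalence of $\Perf(X)$. A perfect complex $\sF$ has Tor-amplitude in $[0,1]$ exactly when $\sF$ and $\DD\sF$ are both connective.
\item A set of objects \emph{generates} $\QCoh(X)$ if no proper stable subcategory closed under colimits contains it.
\item A semiorthogonal decomposition $\langle\mathcal A_0,\dots,\mathcal A_\delta\rangle$ is a sequence of full stable subcategories such that the mapping spaces from $\mathcal A_b$ to $\mathcal A_a$ are contractible for $b>a$, and every object is a finite iterated extension of objects of the $\mathcal A_a$.
\end{itemize}

\section{Derived projectivizations}\label{sec:proj}
This section collects the foundational facts that we need. In \S\ref{sec:zero} we describe projectivizations as zero loci (compare \cite[\S 4.2]{J22}), and in \S\ref{sec:duality} we recall base change and duality.

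\subsection{Projectivizations and zero loci}\label{sec:zero}

\begin{definition}
Let $S$ be a prestack and $\sG$ a connective complex on $S$.
\begin{enumerate}[leftmargin=*]
\item The \emph{derived projectivization} $\PP(\sG)$ classifies maps $T\to S$ together with a line bundle $\sL$ on $T$ and a map $\sG_T\to\sL$ that is surjective on $\pi_0$. Its universal line bundle is $\sO(1)$.
\item The \emph{zero locus} of a cosection $s\colon\sG\to\sO_S$ classifies maps $T\to S$ together with a nullhomotopy of $s_T$.
\end{enumerate}
\end{definition}

Both constructions commute with base change. If $\sN$ is a vector bundle, then $\PP(\sN)$ is the usual projective bundle (see \cite[\S 3]{Kh20}). The zero locus of a cosection $s$ of $\sN$ is the pullback along $s$ of the zero section of $\VV(\sN)=\Spec\Sym\sN$, and its structure sheaf is the Koszul complex of $s$.

\begin{lemma}\label{lem:zero}
Let $\sG'\to\sG\to\sG''$ be a fiber sequence of connective complexes on $S$. Then $\PP(\sG'')$ is the zero locus in $\PP(\sG)$ of the induced cosection $\sG'\otimes\sO(-1)\to\sO$, compatibly with $\sO(1)$.
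\end{lemma}

\begin{proof}
A map $\sG''_T\to\sL$ amounts to a map $\sG_T\to\sL$ with a nullhomotopy of its restriction to $\sG'_T$. The two maps have the same image on $\pi_0$, since $\pi_0\sG_T\to\pi_0\sG''_T$ is surjective.
\end{proof}

\begin{lemma}\label{lem:proper}
Let $\sG$ be perfect of Tor-amplitude in $[0,1]$. Then $\PP(\sG)\to S$ is a proper, quasi-smooth relative derived scheme. If $S$ is affine, the line bundles $\sO(a)$, $a\in\ZZ$, generate $\QCoh(\PP(\sG))$.
\end{lemma}

\begin{proof}
We may assume $S=\Spec R$. Choose a map $R^n\to\sG$ that is surjective on $\pi_0$. Its fiber $\sW$ is perfect of Tor-amplitude in $[0,0]$, hence a vector bundle. By Lemma \ref{lem:zero}, $\PP(\sG)$ is the zero locus in $\PP^{n-1}_R$ of a cosection of $\sW(-1)$, which proves the first claim. The map $\PP(\sG)\to\PP^{n-1}_\ZZ$ is affine, so pushforward along it is conservative. The second claim therefore follows by adjunction from the same claim for $\PP^{n-1}_\ZZ$ \cite[Example 1.10]{Ne96}.
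\end{proof}

\begin{lemma}\label{lem:postnikov}
Let $\sN$ be a vector bundle of rank $c$ on a classical scheme $Q$, and let $Y$ be the zero locus of its zero cosection. Then the classical truncation of $Y$ is $Q$. If $i\colon Q\to Y$ is the inclusion, every line bundle $\sL$ on $Y$ has a finite filtration with graded pieces
$$i_*\big(\wed{u}\sN\otimes i^*\sL\big)[u],\qquad 0\le u\le c .$$
\end{lemma}

\begin{proof}
The Koszul differential vanishes, so $\pi_u\sO_Y\simeq\wed{u}\sN$ and $\pi_u\sL\simeq\wed{u}\sN\otimes i^*\sL$. The functor $i_*$ identifies the hearts of $\QCoh(Q)$ and $\QCoh(Y)$, so the Postnikov filtration of $\sL$ has the stated form.
\end{proof}

\subsection{Base change and duality}\label{sec:duality}

\begin{theorem}[Lipman--Neeman, Lurie]\label{thm:duality}
Let $f\colon Y\to S$ be a map of prestacks that is a quasi-compact, quasi-separated relative derived scheme.
\begin{enumerate}[leftmargin=*]
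\item The right adjoint $f_*$ of $f^*$ preserves colimits, satisfies the projection formula, and commutes with arbitrary base change.
\item If $f$ is proper and quasi-smooth, then $f^*$ also has a left adjoint $f_!$, which commutes with arbitrary base change. Both $f_*$ and $f_!$ preserve perfect complexes.
\item If moreover $S$ is a derived scheme, then $f_!\simeq f_*(-\otimes\omega_f)$, where $\omega_f$ is the relative dualizing complex. It commutes with base change, and $\omega_{g\circ f}\simeq\omega_f\otimes f^*\omega_g$ for two such maps.
\end{enumerate}
Here ``commutes with base change'' means, for $f_*$ and $f_!$, that the Beck--Chevalley maps are equivalences.
\end{theorem}

See \cite{LN07} for schemes, and \cite[Theorem 6.1.3.2 and \S\S 6.3.4, 6.4.2, 6.4.5]{SAG} for spectral schemes. The spectral statements apply to derived schemes, because passing to the underlying spectral scheme preserves $\QCoh$ and fiber products. They extend to prestacks by taking the limit over affine test schemes \cite[Corollary 4.7.4.18]{HA}.

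We need the value of $\omega_f$ in only two classical cases \cite[Chapter III]{Ha66}. For $\PP^{n-1}$ over a field it is $\sO(-n)[n-1]$. For the zero section of $\VV(\sN)$, where $\sN$ is a vector bundle of rank $c$ on a smooth variety, it is $(\det\sN)^\vee[-c]$.

\section{Semiorthogonal decompositions}\label{sec:sod}
In \S\ref{sec:main} we state the projectivization formula and reduce it to the case of a field. That case is treated in \S\ref{sec:split}.

\subsection{The incidence functor and the main theorem}\label{sec:main}

\begin{notation}\label{not:setup}
Let $X$ be a prestack, and let $\sF$ be a perfect complex on $X$ of Tor-amplitude in $[0,1]$ and rank $\delta\in\ZZ$. Write
$$\pr_+\colon\PP_+=\PP(\sF)\to X,\qquad \pr_-\colon\PP_-=\PP(\DD\sF)\to X,$$
with universal quotients $\rho_+\colon\sF\to\sO_+(1)$ and $\rho_-\colon\DD\sF\to\sO_-(1)$. The \emph{incidence locus} $\hZ$ is the prestack over $\PP_+\times_X\PP_-$ that classifies nullhomotopies of
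\begin{equation}\label{eq:incidence}
\sO_-(-1)[1]\xrightarrow{\ \DD\rho_-\ }\sF\xrightarrow{\ \rho_+\ }\sO_+(1).
\end{equation}
Its projections are $r_\pm\colon\hZ\to\PP_\pm$. This is the locus of \cite[Lemma 7.3]{J22}. We put
$$\Phi=r_{+*}\,r_-^*,\qquad \Phi'=r_{-*}\,r_+^*,\qquad \Psi_a=\pr_+^*(-)\otimes\sO_+(a)\quad(a\in\ZZ).$$
\end{notation}

\begin{lemma}\label{lem:incidence}
In the situation of Notation \ref{not:setup}:
\begin{enumerate}[leftmargin=*]
\item Replacing $\sF$ by $\DD\sF$ leaves $\hZ$ unchanged and exchanges $r_+$ and $r_-$.
\item The complex $\sG=\cofib(\DD\rho_-)$ on $\PP_-$ has Tor-amplitude in $[0,1]$. The map $r_-$ identifies $\hZ$ with $\PP(\sG)$, and the universal line bundle with $r_+^*\sO_+(1)$.
\end{enumerate}
In particular, $r_+$ and $r_-$ are proper and quasi-smooth.
\end{lemma}

\begin{proof}
Applying $\DD$ to \eqref{eq:incidence} gives $\rho_-\circ\DD\rho_+$, which proves (1). The complex $\sG$ is connective, and so is $\DD\sG\simeq\fib(\rho_-)$, because $\rho_-$ is surjective on $\pi_0$. The rest of (2) is Lemma \ref{lem:zero} for the fiber sequence $\sO_-(-1)[1]\to\sF\to\sG$. The last claim follows from Lemma \ref{lem:proper}.
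\end{proof}

\begin{theorem}[{Jiang \cite[Theorem 7.5]{J22}}]\label{thm:main}
In the situation of Notation \ref{not:setup}, assume $\delta\ge0$. Then $\Phi\colon\QCoh(\PP_-)\to\QCoh(\PP_+)$ is fully faithful. If $\delta\ge1$, then $\Psi_a\colon\QCoh(X)\to\QCoh(\PP_+)$ is fully faithful for every $a\in\ZZ$. These functors preserve perfect complexes, and there are semiorthogonal decompositions
\begin{align*}
\QCoh(\PP_+)&=\big\langle\Phi(\QCoh(\PP_-)),\ \Psi_1(\QCoh(X)),\dots,\Psi_\delta(\QCoh(X))\big\rangle,\\
\Perf(\PP_+)&=\big\langle\Phi(\Perf(\PP_-)),\ \Psi_1(\Perf(X)),\dots,\Psi_\delta(\Perf(X))\big\rangle .
\end{align*}
In particular, if $\delta=0$, then $\Phi$ is an equivalence on both $\QCoh$ and $\Perf$.
\end{theorem}

\begin{proof}
The functor $\Phi$ has the left adjoint $\Phi^L=r_{-!}\,r_+^*$, and $\Psi_a$ has the right adjoint $\Psi_a^R=\pr_{+*}(-\otimes\sO_+(-a))$. By Theorem \ref{thm:duality}, all four functors preserve colimits and perfect complexes. Put
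$$C_0=\fib(\id\to\Phi\Phi^L),\qquad C_a=\cofib(\Psi_a\Psi_a^R\to\id)\quad(1\le a\le\delta).$$
It is enough to show that the following functors vanish.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item (Full faithfulness) $\cofib(\Phi^L\Phi\to\id)$, and also $\cofib(\id\to\Psi_a^R\Psi_a)$ for $a\in\ZZ$ if $\delta\ge1$.
\item (Semiorthogonality) $\Psi_b^R\Phi$ for $1\le b\le\delta$, and $\Psi_b^R\Psi_a$ for $1\le a<b\le\delta$.
\item (Generation) $C_0C_1\cdots C_\delta$.
\end{enumerate}
Indeed, given $\sE\in\QCoh(\PP_+)$, put $\sE_\delta=\sE$ and $\sE_{a-1}=C_a\sE_a$. We get fiber sequences $\Psi_a\Psi_a^R\sE_a\to\sE_a\to\sE_{a-1}$, and (c) gives $\sE_0\simeq\Phi\Phi^L\sE_0$. If $\sE$ is perfect, so are all the objects $\Psi_a^R\sE_a$ and $\Phi^L\sE_0$. This yields both decompositions.

Let $N\colon\QCoh(Y)\to\QCoh(Y')$ be one of the functors in (a)--(c). Each of $Y$ and $Y'$ is $\PP_+$, $\PP_-$ or $X=\PP(\sO_X)$. The functor $N$ preserves colimits and perfect complexes. It also commutes with base change in $X$. To see this, note that the units and counits in its definition are composed from those of
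$$r_{-!}\dashv r_-^*,\qquad r_+^*\dashv r_{+*},\qquad \pr_+^*\dashv\pr_{+*}.$$
Since the Beck--Chevalley maps of these adjunctions are equivalences, pullback takes their units and counits to those over the new base.

Suppose that $N$ vanishes whenever the base is the spectrum of a field. To deduce that it always vanishes, we may assume by base change that $X$ is affine. By Lemma \ref{lem:proper}, it then suffices to show that the perfect complex $N(\sO(a))$ on $Y'$ is zero for each $a\in\ZZ$. Any map $\Spec\kappa\to Y'$, with $\kappa$ a field, factors through $Y'\times_X\Spec\kappa$, where this complex vanishes by assumption. A perfect complex with zero fibers at all points is zero, by Nakayama's lemma applied to its lowest nonzero homotopy sheaf.

It remains to treat the case $X=\Spec\kappa$, which we do in the next subsection.
\end{proof}

\subsection{The split situation}\label{sec:split}
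Let $X=\Spec\kappa$ for a field $\kappa$. Then
$$\sF\simeq V\oplus W[1],\qquad \DD\sF\simeq W^\vee\oplus V^\vee[1],$$
where $V$ and $W$ are vector spaces of dimensions $n$ and $m$, and $\delta=n-m$. The three lemmas below hold for either sign of $\delta$, so we may apply them to $\DD\sF$ as well as to $\sF$.

Put $Q_+=\PP(V)$ and $Q_-=\PP(W^\vee)$. By Lemma \ref{lem:zero}, $\PP_+$ is the zero locus of the zero cosection of $W\otimes\sO(-1)$ on $Q_+$. Likewise, $\PP_-$ is the zero locus of the zero cosection of $V^\vee\otimes\sO(-1)$ on $Q_-$. Let $i_\pm\colon Q_\pm\to\PP_\pm$ be the inclusions of the classical truncations, and define
$$\sS_\pm(a)=i_{\pm*}\,\sO_{Q_\pm}(a).$$
The projection formula gives $\sS_\pm(a)\otimes\sO_\pm(b)\simeq\sS_\pm(a+b)$. By Lemma \ref{lem:postnikov}, $\sO_+(a)$ has a finite filtration with graded pieces
\begin{equation}\label{eq:filtration}
\wed{u}W\otimes\sS_+(a-u)[u],\qquad 0\le u\le m .
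\end{equation}

\begin{lemma}[Generators]\label{lem:generators}
Any $n$ consecutive objects $\sS_+(a)$ generate $\QCoh(\PP_+)$. Any $m$ consecutive objects $\sS_-(a)$ generate $\QCoh(\PP_-)$.
\end{lemma}

\begin{proof}
The Koszul complex $0\to\sO(-n)\to\cdots\to V\otimes\sO(-1)\to\sO\to0$ on $Q_+$ is exact. Hence a stable subcategory containing $n$ consecutive $\sS_+(a)$ contains all of them. It then contains every $\sO_+(a)$ by \eqref{eq:filtration}, and Lemma \ref{lem:proper} applies. The second claim is symmetric.
\end{proof}

For $m\ge1$, let $\sT=(W\otimes\sO)/\sO(-1)$ be the tautological quotient bundle on $Q_-$. It has rank $m-1$ and determinant $\sO(1)$.

\begin{lemma}[Bott]\label{lem:bott}
For $0\le u\le m-1$ and $1\le j\le m$, the complex $\RG(Q_-,(\wed{u}\sT)(-j))$ is $\kappa[1-j]$ if $u+j=m$, and is zero otherwise.
\end{lemma}

\begin{proof}
Call this complex $H(u,j)$, allowing also $u=m$. For $u\ge1$ there is an exact sequence
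$$0\to(\wed{u-1}\sT)(-1)\to\wed{u}W\otimes\sO\to\wed{u}\sT\to0 .$$
For $1\le j\le m-1$ we have $\RG(\sO(-j))=0$, and so $H(u,j)\simeq H(u-1,j+1)[1]$. If $u+j\le m$, iterating gives $H(u,j)\simeq\RG(\sO(-u-j))[u]$, which has the stated value. If $u+j>m$, iterating in the other direction shows that $H(u,j)$ is a shift of $H(m,u+j-m)$. This vanishes because $\wed{m}\sT=0$.
\end{proof}

\begin{lemma}[Key lemma]\label{lem:key}
Assume $m,n\ge1$. Then:
\begin{enumerate}[leftmargin=*]
\item $\Phi(\sS_-(-j))\simeq\sS_+(j-m)[m-2j+1]$ for $1\le j\le m$.
\item $\Phi^L(\sS_+(j-m)[m-2j+1])\simeq\sS_-(-j)$ for $1\le j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map $\DD\rho_-\colon\sO_-(-1)[1]\to(V\oplus W[1])\otimes\sO$ on $\PP_-$, whose cofiber is $\sG$. Its second component is the shift of the tautological inclusion $\sO(-1)\to W\otimes\sO$, pulled back along the closed immersion $\PP_-\to Q_-$.

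(1) After restriction along $i_-$, the first component of $\DD\rho_-$ lies in $\Ext^{-1}_{Q_-}(\sO(-1),V\otimes\sO)$, which is zero. Hence
$$i_-^*\sG\simeq(V\otimes\sO)\oplus\sT[1].$$
Let $Y=\hZ\times_{\PP_-}Q_-=\PP(i_-^*\sG)$. By Lemma \ref{lem:zero}, $Y$ is the zero locus of the zero cosection of $\sO(-1)\boxtimes\sT$ on $Q_+\times Q_-$. Let $g\colon Y\to\PP_+$ be the map induced by $r_+$. On the classical truncation $Q_+\times Q_-$ of $Y$, it is the first projection followed by $i_+$.

By base change, $\Phi(\sS_-(-j))\simeq g_*\sL$, where $\sL$ is the pullback of $\sO_{Q_-}(-j)$ to $Y$. Apply $g_*$ to the filtration of $\sL$ given by Lemma \ref{lem:postnikov}. We obtain a finite filtration of $g_*\sL$ with graded pieces
$$\RG\big(Q_-,(\wed{u}\sT)(-j)\big)\otimes_\kappa\sS_+(-u)[u],\qquad 0\le u\le m-1 .$$
By Lemma \ref{lem:bott}, only the piece with $u=m-j$ is nonzero, and it is $\sS_+(j-m)[m-2j+1]$.

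(2) The description of $\DD\rho_-$ above and the octahedral axiom give a fiber sequence $\sT\to V\otimes\sO\to\sG$ on $\PP_-$. By Lemma \ref{lem:zero}, $\hZ$ is then the zero locus in $Q_+\times\PP_-$ of a cosection of $\sO(-1)\boxtimes\sT$. So $r_-$ is a base change of the zero section of $\VV(\sO(-1)\boxtimes\sT)$ over $Q_+\times Q_-$, followed by a base change of $Q_+\to\Spec\kappa$. The formulas of \S\ref{sec:duality} give
$$\omega_{r_-}\simeq\big(\sO_+(m-1)\otimes\sO_-(-1)\big)[1-m]\otimes\sO_+(-n)[n-1]\simeq\sO_+(-\delta-1)\otimes\sO_-(-1)[\delta].$$
Therefore
$$\Phi^L(\sE)\simeq\Phi'\big(\sE\otimes\sO_+(-\delta-1)\big)\otimes\sO_-(-1)[\delta].$$
By Lemma \ref{lem:incidence}(1), part (1) for the complex $\DD\sF$ says that
$$\Phi'(\sS_+(-l))\simeq\sS_-(l-n)[n-2l+1]\qquad(1\le l\le n).$$
Take $l=n+1-j$, so that $j-m-\delta-1=-l$. Then
$$\Phi^L(\sS_+(j-m))\simeq\sS_-(l-n-1)[n-2l+1+\delta]=\sS_-(-j)[2j-m-1].\qedhere$$
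\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in the split situation]
Now $n\ge m$, and we show that the functors (a)--(c) vanish. If $m=0$, then $\PP_-$ is empty and the statements about $\Phi$ are vacuous. We will use that
\begin{equation}\label{eq:vanishing}
\RG(\PP_+,\sS_+(d))\simeq\RG(\PP^{n-1},\sO(d))=0\qquad(1-n\le d\le-1).
\end{equation}

\emph{Full faithfulness of $\Phi$.} Let $\sE=\sS_-(-j)$ with $1\le j\le m$. Since $m\le n$, both parts of Lemma \ref{lem:key} apply and give some equivalence $\alpha\colon\sE\to\Phi^L\Phi\sE$. In particular, $\sE$ lies in the essential image of $\Phi^L$. By the triangle identity, the counit $\varepsilon\colon\Phi^L\Phi\sE\to\sE$ therefore has a section. Thus $\varepsilon\circ\alpha$ is a nonzero endomorphism of $\sE$. As $\sE$ is discrete, its endomorphism ring is $\mathrm{H}^0(Q_-,\sO)=\kappa$. So $\varepsilon\circ\alpha$ is invertible, and so is $\varepsilon$. These $m$ objects $\sE$ generate $\QCoh(\PP_-)$ by Lemma \ref{lem:generators}, and hence $\cofib(\Phi^L\Phi\to\id)=0$.

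\emph{The functors $\Psi_a$.} Let $\delta\ge1$ and $1-\delta\le d\le0$. The filtration \eqref{eq:filtration} of $\sO_+(d)$ involves only objects $\sS_+(d-u)$ with $1-n\le d-u\le0$. By \eqref{eq:vanishing}, we get $\RG(\sO_+(d))=0$ for $d<0$, and $\RG(\sO_+)\simeq\RG(Q_+,\sO)=\kappa$ via the unit map. Since $\Psi_b^R\Psi_a$ is the tensor product with $\RG(\sO_+(a-b))$, each $\Psi_a$ is fully faithful, and $\Psi_b^R\Psi_a=0$ for $1\le a<b\le\delta$.

\emph{Semiorthogonality with $\Phi$.} Let $1\le j\le m$ and $1\le b\le\delta$. By Lemma \ref{lem:key}(1), the complex $\Psi_b^R\Phi(\sS_-(-j))$ is a shift of $\RG(\sS_+(j-m-b))$. It vanishes by \eqref{eq:vanishing}, because $1-n\le j-m-b\le-1$. By Lemma \ref{lem:generators}, $\Psi_b^R\Phi=0$. This completes (a) and (b).

\emph{Generation.} Let $\mathcal K$ be the kernel of $C_0C_1\cdots C_\delta$. It is a stable subcategory closed under colimits. By (b), the functors $C_1,\dots,C_\delta$ fix the image of $\Phi$, and by (a), the functor $C_0$ kills it. In the same way, the image of $\Psi_a$ is fixed by $C_b$ for $b>a$ and killed by $C_a$. So $\mathcal K$ contains $\sO_+(1),\dots,\sO_+(\delta)$ and the image of $\Phi$. By Lemma \ref{lem:key}(1), it contains $\sS_+(1-m),\dots,\sS_+(0)$.

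For $1\le a\le\delta$, the filtration \eqref{eq:filtration} of $\sO_+(a)$ has one piece equal to $\sS_+(a)$. The other pieces are sums of shifts of objects $\sS_+(a')$ with $1-m\le a'<a$. By induction on $a$, we get $\sS_+(a)\in\mathcal K$. Thus $\mathcal K$ contains the $n$ consecutive objects $\sS_+(1-m),\dots,\sS_+(\delta)$, and $\mathcal K=\QCoh(\PP_+)$ by Lemma \ref{lem:generators}. This proves (c), and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
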